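\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\subjclass{53A10, 49Q05, 35J47.}

\begin{document}
\title[Bernstein theorems near codimension two]{The spherical Bernstein theorem fails arbitrarily close to codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-flat Lipschitz minimal cones, graphical over $\R^4$, in which every Jordan angle except the two largest is as small as we please. In codimension exactly two, we construct such cones for an explicit family of elliptic integrands converging to the area, and for the area itself over Ricci-flat cones. Thus the codimension two analogue of Moser's theorem for cones is destroyed by an arbitrarily small change of the Gauss image or of the functional. The proofs rest on a reduction by a torus action and on the passage of geodesics near a degenerate point of the orbit space.
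\end{abstract}
\maketitle

\section{Introduction}

The Bernstein problem in higher codimension asks which restrictions on the Gauss image force a minimal submanifold to be flat. Let $M$ be the graph of $f:\R^n\to\R^m$, let $Q_0=\{0\}\times\R^m$, and let $N$ be a normal space of $M$. If $\theta_1\ge\theta_2\ge\cdots$ are the Jordan angles between $N$ and $Q_0$, then the numbers $\tan\theta_i$ are the singular values of $Df$, and
$$\langle N,Q_0\rangle=\prod_i\cos\theta_i=\Delta_f^{-1},\qquad \Delta_f:=\det(I+Df^TDf)^{1/2}.$$
The Euclidean version of the problem concerns entire minimal graphs whose slope $\Delta_f$ is bounded. Blowing down leads to the spherical version. That version concerns compact minimal submanifolds of the sphere with $\langle N,Q_0\rangle>0$ or, equivalently, Lipschitz minimal graphs that are cones.

All such objects are flat when $m=1$, by Moser \cite{mos}, and when $n\le3$, by Barbosa \cite{bar} and Fischer-Colbrie \cite{fc}. For $n=4$ and $m=3$, Lawson and Osserman \cite{lo} found a non-flat cone of slope $9$. For general $n$ and $m$, the work in \cite{hjw,jx,jxy1} led to the following result of Jost, Xin and Yang.

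\begin{thm}[\cite{jxy2}]\label{t0}
A compact minimal submanifold of a sphere is totally geodesic if its normal spaces satisfy $\langle N,Q_0\rangle\ge1/3$.
\end{thm}

Two questions arise. The first, posed in \cite{jxy2}, is where between $1/9$ and $1/3$ this theorem stops being true. The second is how many large Jordan angles a counterexample needs. The Lawson--Osserman cone has three, with tangents $\sqrt5$, $\sqrt5$ and $\sqrt5/2$. The theorems of Wang \cite{wang} and of Ding, Jost and Xin \cite{djx2} give flatness when $\tan\theta_1\tan\theta_2$ is suitably bounded. One may hope that $\theta_1$ and $\theta_2$ can be left unrestricted as long as there is no third angle. For $m=2$ this would be Moser's theorem in codimension two, which is asserted in the preprint \cite{aj} of Assimos and Jost.

This paper addresses the second question, and shows that codimension two is a borderline case. Our main result is that no smallness of the third angle is enough.

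\begin{thm}\label{t1}
For every $\ep>0$ there is a nonlinear Lipschitz map $f=(f_1,f_2):\R^4\to\R^2\times\R^2$, homogeneous of degree one and real analytic away from $0$, whose graph $M$ is a minimal cone in $\R^8$ with
$$|\nabla^Mf_2|\le\ep\qquad\text{on }M\setminus\{0\}.$$
Consequently $M\cap S^7$ is an embedded minimal $3$-sphere which is not totally geodesic, and all its normal spaces satisfy
$$\langle N,Q_0\rangle>0,\qquad \sin\theta_3\le\ep .$$
\end{thm}

Both $M\cap S^7$ and its tangent spaces lie within $O(\ep)$ of the subspace $\R^6=\{f_2=0\}$. So the Gauss image is as close as we wish to the Grassmannian of codimension two. The dimension $n=4$ is the least possible.

One can also keep the codimension equal to two and perturb the functional. Let $\{\cdot,\cdot\}$ be the standard Poisson bracket of $\R^4=\C^2$. For $f=(f^1,f^2):\R^4\to\R^2$ and $0\le\delta<1/2$, put
\begin{equation}\label{Ad}
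\mathcal A_\delta(f):=\int\sqrt{\Delta_f^2-\delta\,\{f^1,f^2\}^2}\,dx .
\end{equation}
This is the integral over the graph of a constant coefficient parametric integrand, given by a Euclidean norm on $\Lambda^4\R^6$. The integrand is even, analytic and elliptic, and it converges to the area in every $C^k$ as $\delta\to0$.

\begin{thm}\label{t2}
For every $\delta\in(0,1/2)$ there is a nonlinear Lipschitz map $f:\R^4\to\R^2$, homogeneous of degree one and real analytic away from $0$, which is stationary for $\mathcal A_\delta$.
\end{thm}

In codimension one, by contrast, Lipschitz solutions are regular for every smooth elliptic integrand, by the De Giorgi--Nash--Moser theory. The argument for Theorem \ref{t2} also applies to the area when the base is Ricci-flat.

\begin{thm}\label{t3}
Let $k\ge2$, and let $Y$ be the Ricci-flat cone over the Einstein product $S^3\times S^k$. There is a nonzero Lipschitz map $f:Y\to\R^2$, homogeneous of degree one and real analytic away from the vertex, whose graph is minimal in $Y\times\R^2$. There is no such map into $\R$.
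\end{thm}

We state plainly what is not achieved. We do not decide the case of the Euclidean area in codimension exactly two, and our results neither use nor contradict \cite{aj}. They show that a proof in that case must depend on the exact form of the area and on the vanishing of the third angle. The slopes in Theorem \ref{t1} tend to infinity as $\ep\to0$, so the gap between $1/9$ and $1/3$ is not narrowed. Like the Lawson--Osserman cone, our graphs are singular at the origin.

The mechanism is as follows. A very steep equivariant cone in $\C^2\times\C$ looks like the two hyperplanes $z_1=0$ and $z_2=0$, joined by a small neck. The model neck $z_1z_2=\mathrm{const}$ turns through exactly the angle $\pi/2$ between the hyperplanes. This is the equality case in Morgan's criterion for a pair of planes to minimize area \cite{morg}. For the area in codimension two, lower order terms make the neck turn slightly too far, and there is no such cone (Proposition \ref{nogo}). Anything that reduces the turning angle can reverse this. In Theorem \ref{t2} the anisotropy does so. In Theorem \ref{t1} it is done by a very small extra component, whose frequency $p-1$ is nearly resonant with the frequency $p$ of the main one.

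The reduction by a group action is that of Hsiang and Lawson \cite{hl}. Our maps are modelled on the Hopf construction, used by Smith \cite{sm} for harmonic maps, and shooting in an orbit space was applied to minimal hyperspheres by Hsiang \cite{hs}. The closest earlier examples are the cones of Lawson--Osserman type of Xu, Yang and Zhang \cite{xyz}, whose Jordan angles are constant. The original cone is desingularized in \cite{dy} and shown to be rigid in \cite{dz}. Singular minimizers with values in $\R^2$, for specially constructed convex integrands, are due to Mooney and Savin \cite{ms}. For scalar Bernstein problems with elliptic integrands see \cite{my}, and for those over manifolds of nonnegative Ricci curvature see \cite{djx1}.

Section \ref{s2} derives the equations of invariant cones and rules out solutions in codimension two. Section \ref{s3} constructs the connecting orbits that we need. Section \ref{s4} proves the three theorems.

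\section{Jordan angles and invariant cones}\label{s2}

We first record how the third Jordan angle is controlled.

\begin{lem}\label{ang}
Let $M$ be the graph of $f=(f_1,f_2):\R^n\to\R^2\times\R^{m-2}$. At any point where $|\nabla^Mf_2|\le\ep<1$, we have $\sin\theta_3\le\ep$.
\end{lem}

\begin{proof}
The kernel of $Df_1$ has codimension at most two. For $\xi$ in this kernel, $|Df\,\xi|^2=|Df_2\,\xi|^2\le\ep^2(|\xi|^2+|Df\,\xi|^2)$. The min-max characterization of singular values gives $\tan^2\theta_3\le\ep^2/(1-\ep^2)$.
\end{proof}

On $\C^2$ we use the coordinates
$$z=|z|\,(\cos t\,e^{i\phi_1},\ \sin t\,e^{i\phi_2}),\qquad \phi:=\phi_1-\phi_2 .$$
Fix an integer $p\ge1$ and put $\nu:=1/p$, $\mu:=1-\nu$. To a curve $X=(a,b,y,\eta)$ in the unit sphere $S^3\subset\R^4$ we associate the map
\begin{equation}\label{imm}
F(s,\phi_1,\phi_2):=\big(ae^{i\phi_1},\ be^{i\phi_2},\ ye^{ip\phi},\ \eta e^{i(p-1)\phi}\big)\in S^7 .
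\end{equation}
For $p=1$ the link of the Lawson--Osserman cone has this form. We write
$$R:=a^2+b^2,\qquad \Pi:=y^2+\mu^2\eta^2,\qquad \sigma:=\nu^2a^2b^2+R\,\Pi .$$

\begin{lem}\label{red}
Let $a,b>0$, and parametrize $X$ so that $|\dot X|^2=\sigma$. Then $F$ is a minimal immersion if and only if
\begin{equation}\label{sys}
\begin{aligned}
\ddot a&=(\nu^2b^2+\Pi-3\sigma)\,a,&\qquad \ddot y&=(R-3\sigma)\,y,\\
\ddot b&=(\nu^2a^2+\Pi-3\sigma)\,b,& \ddot\eta&=(\mu^2R-3\sigma)\,\eta .
\end{aligned}
\end{equation}
If $M$ is the cone over $F$ and $f_2$ is the last complex coordinate, then
\begin{equation}\label{grad}
|\nabla^Mf_2|^2=\eta^2+\frac{\dot\eta^2+\mu^2R\,\eta^2}{\sigma}.
\end{equation}
\end{lem}

\begin{proof}
The induced metric is $\sigma\,ds^2+a^2d\phi_1^2+b^2d\phi_2^2+p^2\Pi\,d\phi^2$. Its angular part has determinant $p^2\sigma$. Hence $\Delta=\sigma^{-1}\partial_s^2$ on functions of $s$, the angles are harmonic, and
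$$|d\phi_1|^2=\frac{\nu^2b^2+\Pi}{\sigma},\qquad |d\phi_2|^2=\frac{\nu^2a^2+\Pi}{\sigma},\qquad |d\phi|^2=\frac{\nu^2R}{\sigma}.$$
The minimality condition $\Delta F=-3F$ is therefore \eqref{sys}. Formula \eqref{grad} follows by adding the radial, $s$- and angular contributions.
\end{proof}

The system \eqref{sys} reads $\ddot X=\frac12\nabla\sigma-3\sigma X$. It describes the motion of zero energy on $S^3$ in the potential $-\sigma/2$. By a \emph{solution} we always mean one with $|X|=1$ and $|\dot X|^2=\sigma$. Solutions exist for all time.

Write $a+ib=re^{it}$, so that $R=r^2$, and put
$$J:=a\dot b-b\dot a=R\,\dot t,\qquad K:=\eta\dot y-y\dot\eta .$$
Direct computation gives
\begin{gather}
\dot J=\nu^2ab\,(a^2-b^2)=\tfrac14\nu^2R^2\sin4t,\qquad \dot K=(1-\mu^2)R\,y\eta,\label{JK}\\
\sigma=\frac{\dot r^2+K^2}{1-R}+\frac{J^2}{R},\label{en}\\
\tfrac12\ddot R=\dot a^2+\dot b^2+\nu^2a^2b^2+(1-3R)\,\sigma .\label{Rdd}
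\end{gather}
For $p\ge2$ we have $\frac14R(1-R)\le\sigma\le R$, so \eqref{Rdd} implies
\begin{equation}\label{conv}
R/9\le\ddot R\le9R\qquad\text{wherever }R\le1/5 .
\end{equation}

The next lemma is the obstruction in codimension two.

\begin{lem}\label{crit}
Let $X$ be a solution with $\eta\equiv0$, and let $L:=\log\big(y^2/(ab)\big)$ on the set where $a,b>0$ and $y\ne0$. Then $\ddot L>0$ wherever $\dot L=0$.
\end{lem}

\begin{proof}
At a zero of $\dot L$ we can write $\dot y=ky$, $\dot a=(k+l)a$ and $\dot b=(k-l)b$. By \eqref{sys},
$$\ddot L=(2-\nu^2)R-2y^2+2l^2 .$$
The relation $\langle X,\dot X\rangle=0$ says that $k+l(a^2-b^2)=0$. Hence
$$Ry^2\le\sigma=|\dot X|^2=k^2+2kl(a^2-b^2)+l^2R=l^2R-k^2 .$$
So $l^2\ge y^2$, and $\ddot L\ge R>0$.
\end{proof}

\begin{pro}\label{nogo}
Let $p\ge1$, and let $f=|z|\,u(t)e^{ip\phi}:\C^2\to\C$ be Lipschitz, with $u$ real and smooth on $(0,\pi/2)$. If the graph of $f$ is minimal, then $f=0$.
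\end{pro}

\begin{proof}
The map $f$ vanishes where $z_1z_2=0$. Since it is Lipschitz, the function $y^2/(ab)=u^2/(\cos t\sin t)$ tends to zero at both ends of $(0,\pi/2)$. By Lemma \ref{crit} it has no positive maximum.
\end{proof}

\section{Connecting orbits}\label{s3}

We look for a solution of \eqref{sys} that leaves the equilibrium $(1,0,0,0)$, passes close to the pole $(0,0,1,0)$, and ends at $(0,1,0,0)$. The letters $c$ and $C$ denote positive constants independent of $p$ and of the solution. We write $x\asymp x'$ if $cx'\le x\le Cx'$.

\begin{lem}\label{loc}
There is $c_0>0$ with the following property. For all $p\ge2$ and $\alpha,\beta\in[0,c_0]$, the system \eqref{sys} has a solution which for $s\le0$ satisfies $a>0$, $a^2-b^2\ge1/2$ and
$$b=\alpha e^{\nu s}\xi_1,\qquad y=c_0e^{s}\xi_2,\qquad \eta=\beta e^{\mu s}\xi_3 .$$
Here $|\xi_j-1|\le1/2$, $|\dot\xi_j|\le C$, and $(\xi_j,\dot\xi_j)\to(1,0)$ as $s\to-\infty$. The values of $\xi_j$ and $\dot\xi_j$ at $s=0$ are Lipschitz in $(\alpha,\beta)$, uniformly in $p$.
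\end{lem}

\begin{proof}
Substitute $a^2=1-b^2-y^2-\eta^2$, and put $x=(b,y,\eta)$ and $(k_1,k_2,k_3)=(\nu,1,\mu)$. The equations for $b,y,\eta$ become $\ddot x_j=(k_j^2+N_j)x_j$. Each $N_j$ is a combination of $\nu^2b^2$, $y^2$ and $\eta^2$, whose coefficients are polynomials in $x$ bounded independently of $p$. We solve
$$\xi_j(s)=1+\int_{-\infty}^s\frac{1-e^{-2k_j(s-s')}}{2k_j}\,N_j\,\xi_j\,ds',\qquad s\le0,$$
in the set of continuous $\xi$ with $|\xi_j-1|\le1/2$. The kernel lies between $0$ and $s-s'$. Both $N_j$ and its Lipschitz constant with respect to $\xi$ are bounded by $Cc_0^2(\nu^2e^{2\nu s'}+e^{s'})$, and
$$\int_{-\infty}^s(s-s')(\nu^2e^{2\nu s'}+e^{s'})\,ds'=\tfrac14e^{2\nu s}+e^s .$$
For small $c_0$ we thus have a contraction, uniformly in $p$. The claims about $\xi_j$ follow from this and from $\dot\xi_j=\int_{-\infty}^se^{-2k_j(s-s')}N_j\xi_j\,ds'$.

It remains to check the energy and the equation for $a$. We know that $\ddot X-\frac12\nabla\sigma+3\sigma X=(g,0,0,0)$ for some function $g$. Put $e:=|\dot X|^2-\sigma$. Pairing with $X$ and with $\dot X$ gives $e=-ga$ and $\dot e=2g\dot a$. So $a^2e$ is constant, and it tends to zero at $-\infty$. Hence $e=g=0$.
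\end{proof}

We fix $c_0$ from now on. Let $h$ solve the linear equation $\ddot h=(\mu^2R-3\sigma)h$, with $h=e^{\mu s}\xi_3$ for $s\le0$. Then $\eta=\beta h$, and $h$ is continuous in the parameters, also at $\beta=0$. We consider parameters with
\begin{equation}\label{range}
e^{-Ap}\le d:=\alpha+\beta^2\le p^{-4},
\end{equation}
where the large constant $A$ will be chosen later.

\begin{lem}\label{pass}
Assume \eqref{range}, and let $p$ be large depending on $A$. Then there is a time $s_*>0$, continuous in $(\alpha,\beta)$, such that $\dot R<0$ on $[0,s_*)$ and $\dot R(s_*)=0$. With constants independent of $A$, we have for $0\le s'\le s\le s_*$
\begin{gather}
R(s)\le Ce^{-(s-s')/3}R(s'),\label{dec}\\
J\asymp\nu\alpha,\qquad K\asymp\nu\beta,\qquad 0\le t\le C\alpha+CJ/R,\label{mom}\\
y\ge c,\qquad c-C\nu s\le h/y\le C-c\nu s .\label{hy}
\end{gather}
Moreover $R_*:=R(s_*)$ and $s_*$ satisfy
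\begin{equation}\label{time}
c\nu^2d\le R_*\le Cd,\qquad \tfrac13\log\frac1d-C\le s_*\le3\log\frac{p^2}{d}+C .
\end{equation}
\end{lem}

\begin{proof}
For $\alpha=\beta=0$ the solution is $b=\eta=0$, $y/a=c_0e^s$, whatever the value of $p$. Let $s_1$ be the time at which this solution has $R=1/10$. For large $p$ our solutions are uniformly close to it on $[0,s_1]$. So $\dot R<0$ and $|\eta|<y$ on this interval, and $1/20\le R(s_1)\le1/5$.

Let $T\le p^2$ be maximal such that $\dot R<0$ and $|\eta|<y$ on $[0,T)$. On this interval $R>0$ and $2y^2\ge1-R(0)\ge c$, so $y\ge c$ and $\sigma\asymp R$. For $s_1\le s'\le s<T$, the inequality \eqref{conv} gives $R(s')\ge R(s)\cosh((s-s')/3)$. This proves \eqref{dec} on $[0,T)$.

\emph{The momentum $J$.} Integrating \eqref{JK} from $-\infty$ and using Lemma \ref{loc}, we find $J(0)\asymp\nu\alpha$. Also $0\le t(0)\le C\alpha$. Put $m(s):=\max_{[0,s]}|J|$. From $\dot t=J/R$ and \eqref{dec} we get $|t|\le C\alpha+Cm/R$. Hence
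$$|\dot J|\le\nu^2R^2|t|\le C\nu^2(\alpha+m)R .$$
Since $\int_0^TR\le C$, it follows that $|J-J(0)|\le C\nu^2(\alpha+m)$. For large $p$ this gives $J\asymp\nu\alpha$ and the bound for $t$.

\emph{The momentum $K$.} Put $k:=h\dot y-y\dot h$ and $\zeta:=h/y$, so that $K=\beta k$ and
$$\dot k=(1-\mu^2)Ry^2\zeta,\qquad \dot\zeta=-k/y^2 .$$
As $1-\mu^2\asymp\nu$, Lemma \ref{loc} gives $k(0)\asymp\nu$ and $\zeta(0)\asymp1$. Put $m_1(s):=\max_{[0,s]}|k|$. Then $|\zeta|\le C(1+m_1s)$, and \eqref{dec} gives $m_1\le C\nu(1+m_1)$. So $m_1\le C\nu$, and therefore
$$|\zeta|\le C(1+\nu s),\qquad \zeta\ge c-C\nu s .$$
In particular $\zeta>0$ for $s<c_1p$, with a fixed $c_1>0$, and $k$ increases up to that time. Afterwards $k$ changes by at most
$$C\nu\int_{c_1p}^\infty e^{-s/3}(1+\nu s)\,ds=o(\nu).$$
Hence $k\asymp\nu$ on $[0,T)$, which proves \eqref{mom} and \eqref{hy} there.

\emph{The turning time.} Since $\beta\le p^{-2}$ and $T\le p^2$, we have $|\eta|/y\le C\beta(1+p)\le1/2$ on $[0,T)$. From \eqref{en} and $\sigma\le R$ we get
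\begin{equation}\label{low}
R\ge\max\{J,K^2\}\ge c\nu^2d .
\end{equation}
Together with \eqref{dec}, this gives $T\le3\log(p^2/d)+C<p^2$. The only possibility left is $\dot R(T)=0$, and we put $s_*:=T$. By \eqref{conv} we have $\ddot R(s_*)>0$, so $s_*$ is continuous in the parameters.

At $s_*$, formulas \eqref{en} and \eqref{low} give $cR_*\le J+CK^2\le Cd$. Finally \eqref{conv} gives
\begin{equation}\label{up}
R(s_*-S)\le R_*\cosh3S\qquad\text{for }0\le S\le s_*-s_1 .
\end{equation}
Taking $S=s_*-s_1$ yields the lower bound for $s_*$.
\end{proof}

\begin{pro}\label{orb}
For every large $p$ there are $\alpha,\beta>0$ satisfying \eqref{range}, with $A$ independent of $p$, such that
$$t(s_*)=\pi/4,\qquad \eta(s_*)=0 .$$
For these solutions, the right side of \eqref{grad} tends to zero uniformly on $(-\infty,s_*]$ as $p\to\infty$.
\end{pro}

\begin{proof}
\emph{Existence.} Write $\alpha=(1-\gamma)d$ and $\beta=\sqrt{\gamma d}$, where $(d,\gamma)$ runs over the rectangle $[e^{-Ap},p^{-4}]\times[0,1]$. We examine the continuous functions $h(s_*)$ and $t(s_*)-\pi/4$ on its four sides.

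If $d=p^{-4}$, then \eqref{time} gives $\nu s_*\le C p^{-1}\log p$, so $h(s_*)>0$ by \eqref{hy}.

If $d=e^{-Ap}$, then $\nu s_*\ge A/3-1$ for large $p$. We fix $A$ so large that \eqref{hy} forces $h(s_*)<0$.

If $\gamma=1$, then $b\equiv0$, so $t(s_*)=0<\pi/4$.

If $\gamma=0$, then $\eta\equiv0$, and we claim that $t(s_*)>\pi/4$. Suppose not. Since $J>0$ on $(-\infty,s_*]$, the angle $t$ increases from $0$, and so $a,b,y>0$ on this interval. The function $L$ of Lemma \ref{crit} has $\dot L\to2-\nu>0$ at $-\infty$. By that lemma $\dot L$ can have no first zero, so $\dot L(s_*)>0$. But at $s_*$ we have $\dot y=0$ and $(ab)^{\cdot}=J\cos2t\ge0$, so $\dot L(s_*)\le0$. This contradiction proves the claim.

By the Poincar\'e--Miranda theorem the two functions have a common zero. It lies in the interior of the rectangle, so $\alpha,\beta>0$.

\emph{The neck.} From now on the constants may depend on $A$. Let $J_*$ and $K_*$ be the values at $s_*$. We show that, as $p\to\infty$,
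\begin{equation}\label{neck}
J_*/R_*\to1,\qquad K_*^2/R_*\to0 .
\end{equation}
By \eqref{low}, we may pass to a subsequence along which $J_*/R_*\to j\in[0,1]$. Put
$$Z(s):=R_*^{-1/2}e^{-i\pi/4}\,(a+ib)(s_*+s),$$
so that $Z(0)=1$ and $\dot Z(0)=iJ_*/R_*$. Fix $S>0$. By \eqref{time} and \eqref{up}, we have $R\to0$ uniformly on $[s_*-S,s_*]$, and hence $\sigma\to0$ and $\Pi\to1$ there. So the coefficients in the equations for $a$ and $b$ tend to $1$, and $Z\to\cosh s+ij\sinh s$ on $[-S,0]$. It follows that
$$t(s_*-S)\to\pi/4-\arctan(j\tanh S).$$
On the other hand, \eqref{dec}, \eqref{mom} and \eqref{low} give $t(s_*-S)\le C\alpha+Ce^{-S/3}$. Letting $S\to\infty$, we obtain $j=1$. Now divide \eqref{en} at $s_*$ by $R_*$. Since $\sigma(s_*)/R_*\to1$, we get $K_*^2/R_*\to0$.

\emph{Smallness on $[0,s_*]$.} Here $\nu s\le C$, so $|\eta|\le C\beta$ by \eqref{hy}. Moreover $\dot\eta=(\eta\dot y-K)/y$, $\dot y^2\le\sigma$ and $\sigma\asymp R$. So \eqref{grad} is at most $C\beta^2+CK_*^2/R_*$, which tends to zero.

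\emph{Smallness on $(-\infty,0]$.} Here $|\eta|+|\dot\eta|\le C\beta e^{\mu s}$. Taking a geometric mean with weights $\nu/\mu$ and $1-\nu/\mu$, we find
$$\sqrt\sigma\ge c\max\{\nu\alpha e^{\nu s},\,e^s\}\ge c\,(\nu\alpha)^{\nu/\mu}e^{\mu s}.$$
By \eqref{mom}, \eqref{neck} and \eqref{time}, we have $\nu\alpha\ge cR_*\ge c\nu^2e^{-Ap}$. Hence $(\nu\alpha)^{\nu/\mu}\ge c$, and \eqref{grad} is at most $C\beta^2$.
\end{proof}

For Theorems \ref{t2} and \ref{t3} we need a connecting orbit of a scalar equation. Let $n\ge4$, $\lambda>0$ and $0<\kappa\le1$. Put
\begin{gather*}
q:=\cos^2t\,\sin^2t,\qquad S:=q+u^2,\qquad S_\kappa:=q+\kappa u^2,\qquad \ell:=1+\lambda u^2,\\
E:=\ell^{-n}S_\kappa,\qquad G:=\ell^{1-n}S,\qquad D:=\ell-(n-1)\lambda S .
\end{gather*}
The Euler--Lagrange equation of $\int\sqrt{Eu'^2+G}\,dt$ is
\begin{equation}\label{ode}
u''=\frac{uD}{S_\kappa}+q'\Big(\frac1{2S}-\frac1{S_\kappa}\Big)u'
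+u\Big(\frac2S-\frac\kappa{S_\kappa}-\frac{(n-2)\lambda}{\ell}\Big)u'^2-\frac{q'}{2S\ell}\,u'^3 .
\end{equation}

\begin{pro}\label{shoot}
Suppose that
$$(n-1)\lambda<4\qquad\text{and}\qquad \Theta:=(n-2)\sqrt{\lambda/\kappa}>2 .$$
Then \eqref{ode} has a positive solution on $(0,\pi/2)$ with $u(\pi/2-t)=u(t)$, such that $u/t$ and $u'$ have the same finite limit as $t\to0$.
\end{pro}

\begin{proof}
Define $\chi\in(-\pi/2,\pi/2)$ by $\tan\chi=\sqrt{E/G}\,u'$, and put $H:=\sqrt G\cos\chi$. Along solutions,
\begin{gather}
(H^2)'=q'\,\ell^{1-n}\Big(\frac S{S_\kappa}\sin^2\chi+\cos^2\chi\Big),\label{H}\\
\chi'=\frac{uD}{\sqrt{S\,S_\kappa\,\ell}}-\frac{q'}{2S_\kappa}\tan\chi .\label{chi}
\end{gather}
Note that $q'>0$ on $(0,\pi/4)$.

\emph{Step 1: solutions issuing from the origin.} Write $(t,u)=\rho(\cos\vartheta,\sin\vartheta)$ and $x:=tu'/u$, and let a dot denote $t\,d/dt$. Then \eqref{ode} becomes
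$$\dot\rho=\rho(\cos^2\vartheta+x\sin^2\vartheta),\qquad \dot\vartheta=(x-1)\sin\vartheta\cos\vartheta,\qquad \dot x=x-x^2+\frac{t^2u''}u .$$
By \eqref{ode}, the right sides are smooth in $(\rho,\vartheta,x)$ for small $|\rho|$ and all $\vartheta$. At $\rho=0$,
$$\dot x=(1-x)\Big(\frac{\cos^2\vartheta+\kappa x\sin^2\vartheta}{\cos^2\vartheta+\kappa\sin^2\vartheta}+x\cos^2\vartheta+x^2\sin^2\vartheta\Big).$$
So the points $(0,\vartheta_0,1)$ form a curve of equilibria, with eigenvalues $1$, $0$ and $-2$. Each has a one-dimensional unstable manifold, transversal to $\rho=0$ and continuous in $\vartheta_0$ \cite{hps}. The planes $\vartheta=0$ and $\vartheta=\pi/2$ are invariant.

For $\vartheta_0\in(0,\pi/2)$ we obtain a solution $u$ for which $u/t$ and $u'$ tend to $\tan\vartheta_0$. It has $u'>0$ up to the time $t_0$ at which $\rho$ reaches a fixed small value $\rho_0$. The data at $t_0$ are continuous in $\vartheta_0$. As $\vartheta_0\to0$, we have $t_0\to\rho_0$ and $(u,u')(t_0)\to(0,0)$. As $\vartheta_0\to\pi/2$, we have $t_0\to0$ and $u(t_0)\to\rho_0$.

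By \eqref{H}, $H$ increases on $(0,\pi/4]$. Since $H\le\sqrt G$ and $G\to0$ as $u\to\infty$, this bounds $u$, and then $u'$, for $t_0\le t\le\pi/4$. So the solution extends up to $t=\pi/4$. Let $\mathcal I$ be the open set of those $\vartheta_0\in(0,\pi/2)$ for which $u'>0$ on $(0,\pi/4]$.

\emph{Step 2: small $\vartheta_0$ belong to $\mathcal I$.} For such $\vartheta_0$, the solution is close to the zero solution on $[t_0,\pi/4]$. As $q\le1/4$ and $(n-1)\lambda<4$, we have $D>0$ there. At a first zero of $u'$ we would have $u''=uD/S_\kappa>0$, which is impossible.

\emph{Step 3: $\vartheta_0$ near $\pi/2$ do not belong to $\mathcal I$.} The first term in \eqref{chi} tends to $-\Theta$ as $u\to\infty$, uniformly in $t$. Fix $\Theta'\in(2,\Theta)$ and $u_1$ so that this term is at most $-\Theta'$ for $u\ge u_1$.

Suppose that $\vartheta_0\in\mathcal I$ is close to $\pi/2$. From \eqref{H} and $H(0+)=0$ we get $H^2\le q/\kappa$. While $\rho_0/2\le u\le u_1$, this gives $\cos\chi\le Ct$, and hence $u'\ge c/t$ for small $t$. Here the constants do not depend on $\vartheta_0$. So $u$ reaches $u_1$ before the time $Ct_0$. After that $\chi'\le-\Theta'$. Thus $\chi$ vanishes before the time $Ct_0+\pi/(2\Theta')$, which is less than $\pi/4$ when $t_0$ is small. This is a contradiction.

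\emph{Step 4.} By Steps 2 and 3, $\mathcal I$ has a boundary point $\vartheta_0\in(0,\pi/2)$. For this value, $u'$ has a first zero $t_1\le\pi/4$, and $u''(t_1)\le0$. Suppose that $t_1<\pi/4$. If $u''(t_1)=0$, then $D=0$ at $t_1$, and \eqref{ode} gives
$$u'''(t_1)=-(n-1)\lambda\,q'u/S_\kappa<0 .$$
Then $u'<0$ just before $t_1$, which is false. So $u''(t_1)<0$. But then $u'$ changes sign before $\pi/4$ for all nearby parameters, and $\vartheta_0$ is not a boundary point. Hence $u'(\pi/4)=0$. Since \eqref{ode} is invariant under $t\mapsto\pi/2-t$, reflection completes the solution.
\end{proof}

\section{Counterexamples to Bernstein theorems}\label{s4}

We shall use Morrey's regularity theorem \cite[Chapter 6]{morr}: if an analytic integrand satisfies the strict Legendre--Hadamard condition, then every $C^1$ weak solution of its Euler--Lagrange system is analytic. We also use that sets of codimension at least two are removable for Lipschitz weak solutions. Indeed, such sets admit cut-off functions whose gradients tend to zero in $L^1$.

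\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $\ep<1$. Take the solution of Proposition \ref{orb}, with $p\ge3$ so large that \eqref{grad} is at most $\ep^2$ on $(-\infty,s_*]$. At $s_*$ we have $a=b$, $\eta=0$ and $\dot R=0$. Hence $\dot a=-\dot b$ and $\dot y=0$ there. The system \eqref{sys} is reversible, and it is invariant under $a\leftrightarrow b$ and under $\eta\mapsto-\eta$. By uniqueness,
$$(a,b,y,\eta)(s_*+s)=(b,a,y,-\eta)(s_*-s)\qquad\text{for all }s .$$
So $\dot t=J/R>0$ on $\R$, and $t$ maps $\R$ diffeomorphically onto $(0,\pi/2)$. Therefore $u:=y/r$ and $v:=\eta/r$ are analytic functions of $t$. On the set $z_1z_2\ne0$, the cone over \eqref{imm} is the graph of
$$f(z):=|z|\,\big(u(t)e^{ip\phi},\ v(t)e^{i(p-1)\phi}\big).$$
By Lemma \ref{red}, this graph is minimal and satisfies $|\nabla^Mf_2|\le\ep$.

By Lemma \ref{loc}, as $s\to-\infty$ we have $t\sim\alpha e^{\nu s}$ and $\dot t\sim\nu\alpha e^{\nu s}$. Hence, as $t\to0$,
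$$|u|+t|u'|=O(t^p),\qquad |v|+t|v'|=O(t^{p-1}).$$
The behaviour at $t=\pi/2$ is symmetric. So $f$ extends by zero to a $C^1$ map on $\C^2\setminus\{0\}$, with $Df=0$ where $z_1z_2=0$. Being homogeneous of degree one, $f$ is Lipschitz on $\C^2$.

By the remarks above, $f$ is a weak solution of the minimal surface system, and it is analytic away from $0$. Another cut-off shows that its graph is stationary across the vertex. Since $f$ is even and nonzero, it is not linear. Finally $\langle N,Q_0\rangle=\Delta_f^{-1}>0$, and Lemma \ref{ang} gives $\sin\theta_3\le\ep$.
\end{proof}

{\bf Remark.} At $t=\pi/4$ we have $\Delta_f\ge\sqrt{1+u^2}=R_*^{-1/2}\ge cp^2$. This is the growth of the slope mentioned in the introduction.

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
We first check the ellipticity of \eqref{Ad}. Let $\omega$ be the symplectic form of $\C^2$, and let $\Omega:=\omega\wedge dw^1\wedge dw^2$, where $w^1,w^2$ are the coordinates of the target. Let
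$$\xi:=\bigwedge_{i=1}^4(e_i,\partial_if)$$
be the tangent $4$-vector of the graph. The integrand of $\mathcal A_\delta$ equals $(|\xi|^2-\delta\langle\Omega,\xi\rangle^2)^{1/2}$. As $|\Omega|^2=2$ and $\delta<1/2$, this is a Euclidean norm of $\xi$. When $Df$ moves along a rank one line, $\xi$ moves along an affine line that misses the origin. So the strict Legendre--Hadamard condition holds.

We treat the two theorems together. In Theorem \ref{t2}, let $\varrho=|z|$ and
$$(n,\lambda,\kappa)=(4,\ 1,\ 1-\delta).$$
In Theorem \ref{t3}, the metric of $Y$ is $d\varrho^2+\varrho^2\big(\frac2{k+2}g_{S^3}+\frac{k-1}{k+2}g_{S^k}\big)$. We use the coordinates $t,\phi_1,\phi_2$ on $S^3$ and take
$$(n,\lambda,\kappa)=\Big(k+4,\ \frac2{k+2},\ 1\Big).$$
In both cases $(n-1)\lambda\le3$. Moreover $\Theta$ equals $2/\sqrt{1-\delta}$ in the first case and $\sqrt{2(k+2)}$ in the second. So Proposition \ref{shoot} applies.

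Both functionals are invariant under the torus, which acts on the target $\C$ by $e^{i\phi}$, and under simultaneous conjugation of $z$ and $f$. The second one is also invariant under $O(k+1)$. On the set $0<t<\pi/2$, the equivariant maps are exactly those of the form
$$f=\sqrt\lambda\,\varphi(\varrho,t)\,e^{i\phi},\qquad\varphi\text{ real}.$$
The Euler--Lagrange expression of an equivariant map is equivariant. So it vanishes as soon as the first variation with respect to $\varphi$ does.

We have $|\nabla\phi|^2=1/(\lambda\varrho^2q)$. In the first case, also $\{f^1,f^2\}^2=\varphi^2\varphi_t^2/(\varrho^4q)$. Up to a constant factor, the functional is therefore
$$\iint\varrho^{n-1}\,\Phi\Big(\frac\varphi\varrho,\ \varphi_\varrho,\ \frac{\varphi_t}\varrho\Big)\,d\varrho\,dt,\qquad \Phi(u,P,Q)^2:=S\,(1+\lambda P^2)+S_\kappa Q^2 .$$
For $\varphi=\varrho\,u(t)$, its Euler--Lagrange equation is $(n-1)\Phi_P+(\Phi_Q)'=\Phi_u$, evaluated at $P=u$ and $Q=u'$. Put $\Psi(u,u'):=\Phi(u,u,u')$. Then $\Psi_u=\Phi_u+\Phi_P$ and $\Phi_P=\lambda u\,(\Psi-u'\Psi_{u'})/\ell$. So the equation reads
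$$(\Psi_{u'})'=\Psi_u-\frac{n\lambda u}{\ell}\,(\Psi-u'\Psi_{u'}).$$
This is the Euler--Lagrange equation of $\ell^{-n/2}\Psi=\sqrt{Eu'^2+G}$, that is, \eqref{ode}.

Let $u$ be given by Proposition \ref{shoot}, and put $f:=\sqrt\lambda\,\varrho\,u(t)e^{i\phi}$. Near $t=0$, this map is the product of the smooth function $\sqrt\lambda\,\varrho\sin t\,e^{i\phi}$ and the function $g:=u/\sin t$. The latter has a limit as $t\to0$, and $tg'\to0$. Hence $f$ is $C^1$ across $t=0$, and likewise across $t=\pi/2$. As before, $f$ is Lipschitz, stationary, and analytic away from the vertex. It is nonzero, and in the first case it is even and so nonlinear.

It remains to exclude a scalar solution $f=\varrho\,U$ on $Y$, where $U$ is a smooth function on $S^3\times S^k$. Let $B$ be the second fundamental form of its graph. As $Y\times\R$ is Ricci-flat, the positive function $w:=(1+|\nabla f|^2)^{-1/2}$ satisfies the Jacobi equation $\Delta w=-|B|^2w$ on the graph. It is homogeneous of degree zero, so integration over the link gives $B=0$. Thus $\nabla^2f=0$, which means that $\nabla^2U=-Ug_0$ for the metric $g_0$ of $S^3\times S^k$. Since this manifold is not a round sphere, Obata's theorem gives $U=0$.
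\end{proof}

{\bf Remark.} For the Euclidean area in codimension two we have $\Theta=2$, and Proposition \ref{nogo} shows that the conclusion of Proposition \ref{shoot} fails. Among maps $|z|\,u(t)e^{i\phi}$, the area is therefore the only member of the family $\mathcal A_\delta$, $0\le\delta<1/2$, without a non-flat stationary cone.

\end{document}
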